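\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Hs}{\mathcal H}
\newcommand{\Ks}{\mathcal K}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\title[Near inclusions in type I algebras]{Anticommuting sequences and near inclusions in type $\mathrm{I}$ C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that if $A\subseteq_\gamma B$ is a near inclusion of C$^*$-algebras with $B$ of type I and $\gamma<1$, then $A$ is of type I. This removes the similarity and separability hypotheses from a theorem of Christensen, Sinclair, Smith and White, and the bound on $\gamma$ is optimal.
\end{abstract}

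\maketitle

\section{Introduction}

The subject of this paper is the behaviour of the type I property under near inclusions. A C$^*$-algebra $A$ is nearly contained in a C$^*$-algebra $B$ on the same Hilbert space, written $A\subseteq_\gamma B$, when each contraction in $A$ lies within $\gamma$ of some element of $B$. Subalgebras of type I algebras are type I, and one would like the same conclusion for nearly contained algebras. We prove it for every $\gamma<1$. Since $A\subseteq_1B$ holds for all $A$ and $B$, this range cannot be enlarged.

Near inclusions were introduced by Christensen \cite{Ch} as a one-sided form of the perturbation theory of Kadison and Kastler \cite{KK}. In the two-sided setting, Phillips \cite{Ph} proved that an algebra close to a separable type I algebra is type I. On the one-sided problem, Johnson \cite{J} treated near inclusions in subhomogeneous algebras. The closest work to ours is that of Christensen, Sinclair, Smith and White, whose main theorem \cite[Theorem 4.3]{CSSW} reads as follows. If $B$ is separable and type I, $A$ has the distance property $D_k$ (a quantitative form of Kadison's similarity property), and $A\subseteq_\gamma B$ with
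\begin{equation}\label{eq:old}
(16k^2+52k+40)\gamma<1/201,
\end{equation}
then $A$ is type I. Their proof first handles liminary $B$, by means of direct integrals and Christensen's embedding theorem for injective von Neumann algebras. It then uses property $D_k$ to carry a composition series from $B$ to $A$. A recent preprint \cite{OAI} announces a positive solution of the similarity problem. In combination with \cite{CSSW}, this would remove the hypothesis on $A$ for separable $B$ and sufficiently small $\gamma$.

Our argument uses none of these results, and it transfers no ideals between the two algebras. If $A$ is not type I, we find contractions $a_n\in A$, anticommuting self-adjoint contractions $c_n$ in an auxiliary algebra, and a state $\omega$ with $\omega(a_n\otimes c_n)=1$ for all $n$ (Theorem \ref{thm:state}). If $B$ is type I, then $\omega(b_n\otimes c_n)\to0$ for every bounded sequence $(b_n)$ in $B$, essentially by Bessel's inequality (Lemma \ref{lem:typeI}). These two facts are incompatible with $\|a_n-b_n\|\leq\gamma<1$, and this proves the main result, Theorem \ref{thm:main}.

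The ingredients have earlier sources. The construction in Section \ref{sec:anti} is a shortened form of Glimm's \cite{Gl} (see \cite[Section 6.7]{Ped}), with the signs of Jordan and Wigner \cite{JW} inserted. Anticommuting sequences, and their weak convergence to zero, have been used to distinguish types of von Neumann algebras in Banach space problems; see Bunce \cite{Bu} and, for a related obstruction, Bunce and Peralta \cite{BP}. Lemma \ref{lem:typeI} is similar in spirit to the theorem of Keyl, Schlingemann and Werner \cite[Theorem 1]{KSW} that no density operator on $\Hs\otimes\Hs$ contains infinitely many maximally entangled pairs. We have not found these ideas applied to near inclusions elsewhere.

\section{Near inclusions and anticommuting sequences}\label{sec:prelim}

Here we fix terminology and prove the commutative case of the convergence statement needed in Section \ref{sec:typeI}. No algebra or Hilbert space is assumed to be separable, algebras need not be unital, and $\otimes$ denotes the minimal tensor product.

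\begin{definition}
For C$^*$-algebras $A,B\subseteq\mathbb B(\Hs)$ and $\gamma>0$, the notation $A\subseteq_\gamma B$ means that every $a\in A$ admits some $b\in B$ with $\|a-b\|\leq\gamma\|a\|$.
\end{definition}

\begin{definition}
An \emph{anticommuting sequence} in a C$^*$-algebra is a bounded sequence $(c_n)$ of self-adjoint elements such that $c_nc_m=-c_mc_n$ whenever $n\neq m$.
\end{definition}

\begin{lem}\label{lem:comm}
Let $D\subseteq\mathbb B(\Ks)$ be a commutative $\mathrm{C}^*$-algebra and let $(c_n)$ be an anticommuting sequence in $D'$. Then $d_nc_n\to0$ in the weak operator topology for every bounded sequence $(d_n)$ in $D$.
\end{lem}

\begin{proof}
Taking real and imaginary parts, we may assume that each $d_n$ is self-adjoint. Then the operators $t_n=d_nc_n$ form an anticommuting sequence, so for $\xi\in\Ks$ and $n\neq m$,
\begin{equation}
2\,\mathrm{Re}\langle t_n\xi,t_m\xi\rangle=\langle(t_mt_n+t_nt_m)\xi,\xi\rangle=0.
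\end{equation}
Thus $(t_n\xi)$ is a bounded orthogonal sequence in $\Ks$, regarded as a real Hilbert space. By Bessel's inequality it tends weakly to $0$.
\end{proof}

\section{Antiliminary C$^*$-algebras}\label{sec:anti}

We use the following standard terminology \cite[Section 6.1]{Ped}. A positive element $x$ of a C$^*$-algebra $E$ is \emph{abelian} if $xEx$ is commutative, and $E$ is \emph{antiliminary} if its only abelian element is $0$. A C$^*$-algebra is \emph{type} I if it has no nonzero antiliminary quotient; this is also the definition used in \cite{CSSW}. The aim of this section is to produce the state $\omega$ described in the introduction. We need Kaplansky's observation that every noncommutative C$^*$-algebra contains a nonzero element of square zero \cite[2.12.21]{Dix}.

\begin{lem}\label{lem:step}
Let $E$ be a nonzero antiliminary $\mathrm{C}^*$-algebra. Then there are an element $v\in E$ and a nonzero antiliminary $\mathrm{C}^*$-subalgebra $F\subseteq E$ such that $\|v\|=1$, $v^2=0$, and $v^*vx=x$ for all $x\in F$.
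\end{lem}

\begin{proof}
Since $E$ is not commutative, it contains $w$ with $\|w\|=1$ and $w^2=0$. Put $h=w^*w$ and $v=wf(h)$, where $f(t)=\max(t,1/2)^{-1/2}$. From $hw=0$ we get $f(h)w=f(0)w$, so $v^2=0$. The element $v^*v=\min(2h,1)$ has norm one and acts as a unit on $g=(h-1/2)_+\neq0$, and hence on $F=\overline{gEg}\neq0$. If $x$ is abelian in $F$, then $x^2Ex^2\subseteq xFx$ is commutative, so $x=0$. Thus $F$ is antiliminary.
\end{proof}

\begin{lem}\label{lem:spin}
Every nonzero antiliminary $\mathrm{C}^*$-algebra $Q$ contains an anticommuting sequence $(c_n)$ of elements of norm one such that $c_n^2c_m=c_m$ whenever $n<m$.
\end{lem}

\begin{proof}
Repeated use of Lemma \ref{lem:step} gives C$^*$-algebras $Q=E_0\supseteq E_1\supseteq\cdots$ and elements $v_n\in E_{n-1}$ of norm one with $v_n^2=0$ and $v_n^*v_nx=x$ for $x\in E_n$. Define $s_n\in E_{n-1}$ and $\theta_n\colon E_n\to E_{n-1}$ by
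\begin{equation}
s_n=v_n+v_n^*,\qquad \theta_n(x)=x-v_nxv_n^*.
\end{equation}
Fix $n$ and drop the subscript from $v_n$, $s_n$ and $\theta_n$. For $x\in E_n$ we have $x=v^*vx=xv^*v$, and therefore $v^*x=0=xv$. Multiplying out gives, for $x,y,z\in E_n$,
\begin{alignat}{2}
s\theta(x)&=vx-xv^*=-\theta(x)s,&\qquad s^2\theta(x)&=\theta(x),\label{eq:new}\\
\theta(x)\theta(y)&=xy+vxyv^*,&\qquad \theta(x)\theta(y)\theta(z)&=\theta(xyz).\label{eq:keep}
\end{alignat}
Moreover $\|s\|=1$, because $s^2$ is the sum of the orthogonal elements $v^*v$ and $vv^*$. If $x$ is self-adjoint, then $\theta(x)$ is self-adjoint and $\|\theta(x)\|=\|x\|$, because $x$ and $vxv^*$ are orthogonal.

Now put $c_1=s_1$ and $c_n=\theta_1\circ\cdots\circ\theta_{n-1}(s_n)$ for $n\geq2$. These elements are self-adjoint and of norm one. If $n<m$, then $(c_n,c_m)$ is the image under $\theta_1\circ\cdots\circ\theta_{n-1}$ of a pair $(s_n,\theta_n(x))$ with $x\in E_n$. By \eqref{eq:new}, the latter pair satisfies the relations $XY=-YX$ and $X^2Y=Y$. By \eqref{eq:keep}, every $\theta_j$ preserves these relations, so they hold for $(c_n,c_m)$.
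\end{proof}

The point of taking a tensor square in the next proof is that it turns anticommuting elements into commuting ones.

\begin{thm}\label{thm:state}
Let $A\subseteq\mathbb B(\Hs)$ be a $\mathrm{C}^*$-algebra which is not type {\rm I}. Then there are contractions $a_n\in A$, an anticommuting sequence $(c_n)$ of contractions in a unital $\mathrm{C}^*$-algebra $C$, and a state $\omega$ on $\mathbb B(\Hs)\otimes C$ such that
\begin{equation}\label{eq:one}
\omega(a_n\otimes c_n)=1,\qquad n\geq1.
\end{equation}
\end{thm}

\begin{proof}
Let $q\colon A\to Q$ be a quotient map onto a nonzero antiliminary algebra, take $(c_n)$ from Lemma \ref{lem:spin}, and let $C$ be the unitization of $Q$. The elements $t_n=c_n\otimes c_n$ of $C\otimes C$ are nonzero, self-adjoint and mutually commuting, and $t_n^2t_m=t_m$ for $n<m$. For each $m$, choose a character $\chi_m$ of $C^*(1,t_1,t_2,\dots)$ with $\chi_m(t_m)\neq0$. Then $\chi_m(t_n)^2=1$ for $n<m$, so a weak$^*$ cluster point $\chi$ of $(\chi_m)$ satisfies $\chi(t_n)=\pm1$ for all $n$.

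Extend $\chi$ to a state $\varphi$ on $C\otimes C$, and lift $\chi(t_n)c_n$ to a self-adjoint contraction $a_n\in A$. The functional $\varphi\circ(q\otimes\mathrm{id})$ on $A\otimes C$ is positive and contractive, and takes the value $1$ at each $a_n\otimes c_n$. It is therefore a state, and we let $\omega$ be any state on $\mathbb B(\Hs)\otimes C$ which extends it.
\end{proof}

\section{Type $\mathrm{I}$ C$^*$-algebras}\label{sec:typeI}

It remains to show that no bounded sequence in a type I algebra can behave like the sequence $(a_n)$ above. Cutting down by an abelian projection reduces this to Lemma \ref{lem:comm}.

\begin{lem}\label{lem:typeI}
Let $B\subseteq\mathbb B(\Ks)$ be a type {\rm I} $\mathrm{C}^*$-algebra and let $(c_n)$ be an anticommuting sequence in $B'$. Then $b_nc_n\to0$ in the weak operator topology for every bounded sequence $(b_n)$ in $B$.
\end{lem}

\begin{proof}
Restricting to $\overline{B\Ks}$, we may assume that $B$ acts nondegenerately. It is standard that $M=B''$ is then a type I von Neumann algebra. (If $z\neq0$ is a central projection of $M$, the quotient $Bz$ of $B$ has an abelian element $x\neq0$. Then $xMx$ is commutative, so the spectral projection of $x$ for $[\|x\|/2,\infty)$ is a nonzero abelian projection below $z$.) Hence there is a projection $p\in M$ with central support $I$ such that $pMp$ is commutative.

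For $x,y\in M$ and $\xi,\eta\in\Ks$, Lemma \ref{lem:comm} with $D=pMp$ gives
\begin{equation}
\langle b_nc_n\,xp\xi,\,yp\eta\rangle=\langle(py^*b_nxp)\,c_n\xi,\eta\rangle\to0.
\end{equation}
The vectors $xp\xi$ span a dense subspace of $\Ks$ and the sequence $(b_nc_n)$ is bounded, so the lemma follows.
\end{proof}

Our main theorem follows at once. It contains \cite[Theorem 4.3]{CSSW}, since \eqref{eq:old} forces $\gamma<1$.

\begin{thm}\label{thm:main}
Let $A,B\subseteq\mathbb B(\Hs)$ be $\mathrm{C}^*$-algebras with $A\subseteq_\gamma B$ for some $\gamma<1$. If $B$ is type {\rm I}, then so is $A$.
\end{thm}

\begin{proof}
Suppose that $A$ is not type I, and take $a_n$, $c_n$, $C$ and $\omega$ from Theorem \ref{thm:state}. Choose $b_n\in B$ with $\|a_n-b_n\|\leq\gamma$. Then $\|b_n\|\leq2$, and \eqref{eq:one} gives
\begin{equation}\label{eq:lower}
|\omega(b_n\otimes c_n)|\geq1-\|a_n-b_n\|\geq1-\gamma>0,\qquad n\geq1.
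\end{equation}
Let $\pi$ be the GNS representation of $\omega$, with cyclic vector $\xi$. The algebra $\pi(B\otimes1)$ is a quotient of $B$, so is type I, and its commutant contains the anticommuting sequence $(\pi(I\otimes c_n))$. By Lemma \ref{lem:typeI},
\begin{equation}
\omega(b_n\otimes c_n)=\langle\pi(b_n\otimes1)\pi(I\otimes c_n)\xi,\xi\rangle\to0,
\end{equation}
which contradicts \eqref{eq:lower}.
\end{proof}

As in \cite{CSSW}, an embedding can now be obtained from two results of Christensen, Sinclair, Smith, White and Winter about a near inclusion $A\subseteq_\gamma B$. If $\gamma<1/2$ and $B$ is separable, then $A$ is separable \cite[Proposition 2.10]{CSSWW}. If $\gamma<1/420000$, $A$ is separable and both algebras are nuclear, then $A$ embeds into $B$ \cite[Corollary 4.4]{CSSWW}.

\begin{cor}\label{cor:embed}
Let $B$ be a separable type {\rm I} $\mathrm{C}^*$-algebra and let $A$ be a $\mathrm{C}^*$-algebra with $A\subseteq_\gamma B$ for some $\gamma<1/420000$. Then $A$ embeds into $B$.
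\end{cor}

\begin{proof}
By Theorem \ref{thm:main} both algebras are type I, and hence nuclear. The two results just quoted now apply in turn.
\end{proof}

This is \cite[Corollary 4.4]{CSSW} without property $D_k$. It also covers the completely bounded version \cite[Theorem 4.5]{CSSW}, because compression by a rank one projection shows that $A\otimes\mathbb K\subseteq_\gamma B\otimes\mathbb K$ implies $A\subseteq_\gamma B$, where $\mathbb K$ denotes the compact operators. The theorem on liminary algebras \cite[Theorem 3.3]{CSSW} is bypassed by our argument, and we have not reproved it.

We end with two remarks on the proof. First, Lemmas \ref{lem:step} and \ref{lem:spin} can be omitted by a reader willing to quote Glimm's theorem that a C$^*$-algebra which is not type I has a C$^*$-subalgebra with the CAR algebra as a quotient \cite[Section 6.7]{Ped}. One applies the proof of Theorem \ref{thm:state} to that subalgebra, taking for $(c_n)$ an anticommuting sequence of unitaries in the CAR algebra. Second, the sequence $(a_n)$ was chosen without reference to $B$. The proof of Theorem \ref{thm:main} therefore shows that a C$^*$-algebra on $\Hs$ which is not type I contains a single sequence of contractions with $d(a_n,B)\to1$ for every type I C$^*$-algebra $B$ on $\Hs$.

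\end{document}
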